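\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Acal{\mathcal{A}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\area{\mathfrak{a}}
\def\mht{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\def\ind#1{\mathds{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Normal approximation of Non-linear Hawkes Processes at Criticality:\\ Sharp Thresholds and Stable Limits.}
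\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the long time behaviour of non-linear Hawkes processes on the boundary of the Br\'emaud--Massouli\'e stability condition. The link function $h$ is non-decreasing and $1$-Lipschitz, and the kernel is a non-increasing probability density with finite mean $m$. The behaviour is governed by the single number $\gamma=2m\lim_{x\to\infty}(x-h(x))$. A stationary version exists for $\gamma>0$ and does not exist for $\gamma<0$. The counting process satisfies a functional central limit theorem for $\gamma>3$. It has stable fluctuations of index $(1+\gamma)/2$ for $0<\gamma<3$, $\gamma\ne1$, even when the kernel has compact support. The compensated process has a stable limit for $0<\gamma<1$ and a Gaussian limit for $\gamma>1$, with Wasserstein rate $T^{-1/2}$ for $\gamma>3$.
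\end{abstract}

\section{Introduction}

The limit theory of non-linear Hawkes processes goes back to Br\'emaud and Massouli\'e \cite{BM96}. They considered the counting process $H$ with intensity
\begin{equation}\label{eq:intro}
\lambda_t=h\left(\int_{(0,t)}\phi(t-s)\,dH_s\right),\qquad t\ge0,
\end{equation}
where $h$ is $\alpha$-Lipschitz (we absorb the baseline into $h$). Using the Poisson imbedding, they proved stability under the contraction condition $\alpha\|\phi\|_1<1$. A functional CLT was obtained in the linear case by Bacry, Delattre, Hoffmann and Muzy \cite{BDHM}. Zhu \cite{Zhu} proved it in the non-linear case, for $h$ increasing and $\phi\geq0$ decreasing with a finite first moment. Quantitative versions were initiated by Torrisi \cite{Tor} and made optimal for linear processes in \cite{HHKR,KPR}. For non-linear processes, Coutin, Massat and R\'eveillac \cite{CMR} give the Wasserstein bound
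\begin{equation}\label{eq:CMR}
d_W\left(\frac{H_T-\int_0^T\lambda_t\,dt}{\sqrt T},G\right)\le\frac{C}{\sqrt T},
\end{equation}
with $G$ a centered Gaussian variable. We refer to Massat \cite{Mas} for functional rates and to Wang and Zhu \cite{WZ} for moderate deviations. All these works concern subcritical processes. The extensions of \cite{Kar,CGMT,CCC} relax the contraction condition, but they keep a domination by a subcritical linear process. As observed in \cite{CMR}, the constant in \eqref{eq:CMR} may blow up when $\alpha\|\phi\|_1\to1$. It is natural to ask how far the normal approximation really extends.

The critical regime is well understood when $h$ is linear. Jaisson and Rosenbaum \cite{JR} showed that nearly unstable processes converge to a Cox--Ingersoll--Ross diffusion. Horst and Xu \cite{HX} treated the exactly critical case, and convergence rates are given in \cite{HX,CMR2}. Critical stationary processes without immigration were studied in \cite{BM01}. These analyses use the branching or affine structure, which a non-linear link destroys. For a ramp link near criticality, Kanazawa and Sornette \cite{KS} predicted by formal expansions that the stationary intensity has a non-universal power tail. We are not aware of a limit theory for exactly critical non-linear Hawkes processes.

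\medskip\noindent
In this paper, we give such a theory under the hypotheses of \cite{Zhu}, with $\alpha\|\phi\|_1<1$ replaced by $\alpha\|\phi\|_1\le1$. Normalize $\|\phi\|_1=1$, so that $h$ is $1$-Lipschitz and $x-h(x)$ is non-decreasing. Set
\[
m:=\int_0^\infty t\phi(t)\,dt,\qquad b:=\lim_{x\to\infty}\big(x-h(x)\big)\in(-\infty,+\infty],\qquad \gamma:=2mb .
\]
Strict contraction implies $\gamma=+\infty$, and critical linear processes have $\gamma<0$. The ramp $h(x)=\max(\mu,x-b)$ and the softplus $h(x)=\log(1+e^{x-b})$ realize every real value of $\gamma$. Our results are summarized below, where $M_T=H_T-\int_0^T\lambda_t\,dt$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
 & stationary version & limit of $H_T$ & limit of $M_T$\\ \hline
$\gamma<0$ & none & integrated squared Bessel & centered squared Bessel\\ \hline
$0<\gamma<1$ & infinite mean intensity & stable, index $\frac{1+\gamma}{2}$ & stable, index $1+\gamma$\\ \hline
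$1<\gamma<3$ & finite mean intensity & stable, index $\frac{1+\gamma}{2}$ & Gaussian\\ \hline
$3<\gamma\le\infty$ & finite mean intensity & Gaussian & Gaussian, rate $T^{-1/2}$\\ \hline
\end{tabular}
\end{center}
Thus the CLT and the bound \eqref{eq:CMR} survive at criticality when $\gamma>3$, and the threshold $3$ is sharp for the CLT for $H$.

Thresholds of this kind are familiar for one-dimensional Markov models with asymptotically zero drift. They appear in Lamperti's problem \cite{Lam,HMW}, for critical branching with emigration \cite{Vat}, and for additive functionals of diffusions \cite{FT,Bet}. From this literature we borrow the power test functions and the comparison with Bessel excursions. Here the state is a function and the memory may decay polynomially, with only $m<\infty$ assumed. The main new tool is Proposition \ref{prop:lip}. It shows that, for $\gamma>1$, one extra point has a finite expected effect, although the resolvent of $\phi$ is not integrable.

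\medskip\noindent
The paper is arranged as follows. Section \ref{sec:not} introduces the Poisson imbedding and the limiting diffusion. The main results are stated in Section \ref{sec:main}. The general estimates of Section \ref{sec:est} are applied to stationarity and to normal approximation in Section \ref{sec:gauss}, and to the non-Gaussian regimes in Section \ref{sec:stable}. Two technical lemmata, whose proofs use only Section \ref{sec:not}, are deferred to Section \ref{sec:tech}.

\section{Notations and preliminaries}\label{sec:not}

For an integrable function $f$ on $\RR_+$ we write $\bar f(t):=\int_t^\infty f$, and $*$ denotes convolution on $\RR_+$. For a process $X$ we set $X^*_t:=\sup_{0\le s\le t}|X_s|$. The letters $c$ and $C$ stand for positive constants, which may depend on $h$, $\phi$ and on exponents fixed in the statement at hand. Other dependencies are shown by subscripts. The following assumption is in force everywhere.

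\begin{assumption}\label{ass}
\begin{enumerate}
\item $\phi:\RR_+\to\RR_+$ is non-increasing and right-continuous, with $\|\phi\|_1=1$ and $m<\infty$.
\item $h:\RR_+\to(0,\infty)$ is non-decreasing and $1$-Lipschitz.
\end{enumerate}
\end{assumption}

We set $g(x):=x-h(x)$. This function is continuous and non-decreasing from $g(0)=-h(0)$ to $g(\infty)=b$. We also set $\beta:=(1+\gamma)/2$.

\subsection{Elements on the Poisson imbedding}

Let $N$ be a Poisson measure on $\RR\times\RR_+$ with Lebesgue intensity, and let $(\Fcal_t)$ be its history. Let $\Ecal$ be the set of integrable, right-continuous, non-increasing functions $\eta:\RR_+\to\RR_+$, and write $|\eta|:=\|\eta\|_1$. For $\eta\in\Ecal$, which represents the influence of the past, consider
\begin{equation}\label{eq:sde}
H_t=\iint_{(0,t]\times\RR_+}\ind{\theta\le\lambda_s}N(ds,d\theta),\qquad \lambda_t=h(\xi_t),\qquad \xi_t=\eta(t)+\int_{(0,t)}\phi(t-s)\,dH_s .
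\end{equation}
This equation is solved uniquely, jump after jump. Since $\lambda_t\le h(0)+\eta(0)+\phi(0)H_{t-}$, the solution is dominated by a linear birth process. Hence it does not explode and $H_t$ has moments of all orders. These facts only require $\eta$ to be bounded. We write $\PP^\eta$ and $\EE^\eta$ to specify the initial curve. Without superscript the history is empty, that is $\eta=0$, unless another initial curve has been specified.

The state at time $t$ and its total mass are
\[
\eta_t(u):=\eta(t+u)+\int_{(0,t]}\phi(t+u-s)\,dH_s,\qquad Y_t:=|\eta_t|=\bar\eta(t)+\int_{(0,t]}\bar\phi(t-s)\,dH_s .
\]
By the strong Markov property of $N$, the process $(\eta_t)$ is strong Markov in $\Ecal$. It is c\`adl\`ag in $L^1$, with jumps equal to $\phi$. With $M_t:=H_t-\int_0^t\lambda_s\,ds$, the condition $\|\phi\|_1=1$ gives
\begin{equation}\label{eq:Y}
Y_t=Y_0+H_t-\int_0^t\xi_s\,ds=Y_0+M_t-\int_0^tg(\xi_s)\,ds .
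\end{equation}
Fix $u_0>0$ with $\bar\phi(u_0)\ge1/2$. Each point of $H$ in $(t-u_0,t]$ contributes at least $1/2$ to $Y_t$. Therefore
\begin{equation}\label{eq:count}
H_t\le C(1+t)Y_t^*,\qquad\text{and, if }\eta=0,\qquad \bar\eta_t(u)\le Y_t^*\,\omega(u),\quad \omega(u):=2\sum_{j\ge0}\bar\phi(u+ju_0).
\end{equation}
Since $\int\bar\phi=m<\infty$, the function $\omega$ is bounded and tends to $0$ at infinity.

\begin{lemma}[Comparison]\label{lem:comp}
Solve \eqref{eq:sde} with the same $N$ for $\eta\le\eta'$ in $\Ecal$. Write $\Delta X:=X'-X$ for any quantity $X$, and $\Delta g_t:=g(\xi'_t)-g(\xi_t)$. Then $\Delta H$ is a counting process, and $\Delta\xi$, $\Delta g$ and $\Delta Y$ are non-negative. Moreover $\Delta Y$ is a supermartingale and
\begin{equation}\label{eq:kill}
\EE\int_0^\infty\Delta g_t\,dt\le\Delta Y_0 .
\end{equation}
The inequalities $\xi\le\xi'$ and $Y\le Y'$ persist if the primed equation has a larger link. With empty history, $\xi_t$ and $Y_t$ are stochastically non-decreasing in $t$.
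\end{lemma}

\begin{proof}
The order follows by induction on the jumps, as in \cite[Section 4.1]{CMR}. This induction does not use the integrability of $\eta'$. The supermartingale property and \eqref{eq:kill} then follow from \eqref{eq:Y}. For the last claim, compare two empty starts at different times.
\end{proof}

\subsection{Elements on squared Bessel processes}

For $b<\infty$ and $y_0\ge0$, let $y$ be the non-negative solution, unique in law, of
\begin{equation}\label{eq:diff}
dy_t=-b\,dt+\sqrt{y_t/m}\;dB_t ,
\end{equation}
where $B$ is a standard Brownian motion. If $b\ge0$, we stop $y$ at its first zero $\zeta$. If $b<0$, we set $\zeta=\infty$, and the zero set of $y$ is Lebesgue-null. The process $4my$ is a squared Bessel process of dimension $-2\gamma$. We set $\area_t:=m^{-1}\int_0^ty_s\,ds$ and $\area:=\area_\infty$.

Let $b>0$ and $y_0=1$. Then $y^{1+\gamma}$ is a local martingale, and in the clock $\area_t$ the process $y$ is a Bessel process of dimension $1-\gamma$. Let $\mathsf g_q$ denote a Gamma variable with shape $q$ and unit scale. A Bessel process of dimension $d<2$ started from $r$ hits $0$ at a time distributed as $r^2/(2\mathsf g_{1-d/2})$, see \cite{GY}. Hence
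\begin{equation}\label{eq:bessel}
\PP(y^*_\infty\ge K)=K^{-1-\gamma}\quad(K\ge1),\qquad b\zeta\overset{d}{=}\frac{\gamma}{\mathsf g_{1+\gamma}},\qquad \area\overset{d}{=}\frac1{2\mathsf g_\beta}.
\end{equation}
In particular $\EE[b\zeta]=1$, and $\EE[\area]=1/(\gamma-1)$ if $\gamma>1$. Other starting points are covered by the scaling $t\mapsto y_0\,y_{t/y_0}$.

For $q\in(0,1)\cup(1,2)$, we denote by $S^q$ the spectrally positive stable L\'evy process with
\[
\EE\big[e^{-\theta S^q_t}\big]=\exp\left(-t\,\frac{\Gamma(1-q)}{\Gamma(1+q)}\,\theta^q\right),\qquad\theta\ge0 .
\]
We have $\PP(1/\mathsf g_q>u)\sim u^{-q}/\Gamma(1+q)$ as $u\to\infty$. By the classical stable limit theorem, $S^q$ is therefore the functional limit of $n^{-1/q}$ times the partial sums of i.i.d.\ copies of $1/\mathsf g_q$, centered if $q>1$.

\section{A classification of critical Hawkes processes}\label{sec:main}

\begin{definition}
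A stationary version is a stationary point process $H^\infty$ on $\RR$ such that $\xi^\infty_t:=\int_{(-\infty,t)}\phi(t-s)\,dH^\infty_s$ is a.s.\ finite and $H^\infty$ has intensity $\lambda^\infty=h(\xi^\infty)$.
\end{definition}

By \cite{BM96}, any stationary version admits a Poisson imbedding on an enlarged space. In the three theorems below, $H$ is the process \eqref{eq:intro} with empty history.

\begin{theorem}[Stationarity]\label{thm:stat}
\begin{enumerate}
\item If $\gamma<0$, there is no stationary version.
\item If $\gamma>0$, there is a stationary version which is stochastically smaller than any other. For $p\ge1$, its moment $\EE[(\lambda^\infty_0)^p]$ is finite if $p<\gamma$ and infinite if $p>\gamma$.
\item If $\gamma>1$, it is the only stationary version with finite mean intensity. It can be coupled with $H$ so that the two differ by finitely many points on $\RR_+$.
\end{enumerate}
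\end{theorem}

For $\gamma>1$, we write $\nu:=\EE[\lambda_0^\infty]$ for the mean intensity of this version.

\begin{theorem}[Gaussian regime]\label{thm:gauss}
\begin{enumerate}
\item If $\gamma>1$, then $(M_{tT}/\sqrt T)_{t\ge0}$ converges in law to $\sqrt\nu\,B$ in the Skorokhod topology.
\item If $\gamma>3$, there is $\sigma^2\in[\nu,\infty)$ such that, in the same sense,
\[
\left(\frac{H_{tT}-\nu tT}{\sqrt T}\right)_{t\ge0}\xrightarrow[T\to\infty]{}\sigma B .
\]
\item If $\gamma>3$ and $G\sim\Ncal(0,\nu)$, then $d_W(M_T/\sqrt T,G)\le C/\sqrt T$ for all $T\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Non-Gaussian regimes]\label{thm:stable}
\begin{enumerate}
\item If $\gamma<0$, then $(H_{tT}/T^2,M_{tT}/T)_{t\ge0}$ converges in law, locally uniformly, to $(\area_t,y_t+bt)_{t\ge0}$, where $y_0=0$.
\end{enumerate}
For $0<\gamma<3$ there is a function $T\mapsto x_T$, regularly varying with index $1/(1+\gamma)$, for which the following limits hold in the sense of finite-dimensional distributions.
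\begin{enumerate}\setcounter{enumi}{1}
\item If $0<\gamma<1$, then $H_{tT}/x_T^2\to\frac12S^\beta_t$ and $M_{tT}/x_T\to\gamma S^{1+\gamma}_t$.
\item If $1<\gamma<3$, then $(H_{tT}-\nu tT)/x_T^2\to\frac12S^\beta_t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The variance $\sigma^2$ is given in \eqref{eq:sigma}. The level $x_T$ is the one that $Y$ first reaches in mean time $T$, see Proposition \ref{prop:hit}. By convergence of types, no affine normalization of $H_T$ has a non-degenerate Gaussian limit in the regimes of Theorem \ref{thm:stable}.
\end{remark}

\begin{remark}
We do not determine the fluctuations of $H$ at the boundary values $\gamma\in\{0,1,3\}$. Kernels with $m=\infty$, signed kernels and non-monotone links are not covered.
\end{remark}

\section{General estimates}\label{sec:est}

\subsection{Moments}

Set $Z_t:=m\xi_t-Y_t$. This process vanishes for an exponential kernel with empty history. Lemma \ref{lem:dev} shows that it is small on average for every kernel.

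Let $p\ge1$. By \eqref{eq:Y} and Taylor's formula, $Y_t^{p+1}/(p+1)-\int_0^t\Acal^p_s\,ds$ is a martingale, where
\[
\Acal^p=-g(\xi)Y^p+\frac p2\,\lambda\,(Y+\vartheta)^{p-1}\qquad\text{for some }\vartheta\in[0,1].
\]
Suppose that $b<\infty$. Then $g$ is bounded and $\lambda=(Y+Z)/m-g(\xi)$. For any level $x$, either $\xi>x$ and $b-g(\xi)\le b-g(x)$, or $\xi\le x$ and $Y\le mx+|Z|$. Taking $x$ large and using Young's inequality, we obtain for every $\eps>0$
\begin{equation}\label{eq:drift}
\left|\Acal^p-\frac{p-\gamma}{2m}\,Y^p\right|\le\eps Y^p+C_\eps\big(1+|Z|^p\big).
\end{equation}

\begin{proposition}\label{prop:mom}
Let $1\le p<\gamma$. With empty history, $\sup_t\EE[Y_t^p+\lambda_t^p]<\infty$, and $\PP(Y_T^*\ge z)\le CTz^{-p-1}$ for all $T,z>0$.
\end{proposition}

\begin{proof}
If $b=\infty$, we replace $h$ by the larger link $\max(h(x),x-b')$ with $2mb'>p$. We may thus assume $b<\infty$. Since $\EE\int_0^T\Acal^p_s\,ds\ge0$, inequality \eqref{eq:drift} gives
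\[
\EE\int_0^TY_s^p\,ds\le CT+C\,\EE\int_0^T|Z_s|^p\,ds .
\]
Lemma \ref{lem:dev} with a small $\eps$ then gives $\EE\int_0^T(Y_s^p+|Z_s|^p)\,ds\le CT$. The first claim follows because $\EE[Y_s^p]$ and $\EE[\lambda_s^p]$ are non-decreasing in $s$. We also get $\EE\int_0^T|\Acal^p_s|\,ds\le CT$. Optional stopping at the first time $Y\ge z$ yields the second claim.
\end{proof}

\subsection{The effect of a perturbation}

In the subcritical case, the next estimate follows from the integrability of the resolvent \cite{CMR}. Here the perturbation $\Delta H$ may behave as a critical branching process when $\xi$ is large, and it is only damped appreciably when $\xi$ is small.

\begin{proposition}\label{prop:lip}
Let $\gamma>1$. For $\eta\le\eta'$ in $\Ecal$, in the coupling of Lemma \ref{lem:comp},
\[
\EE[\Delta H_\infty]\le C\,|\eta'-\eta|\,(1+|\eta'|).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first prove that
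\begin{equation}\label{eq:lip0}
\EE[\Delta H_\infty]\le C\,\Delta Y_0\,(1+Y'_0)+C\int_0^\infty u\,\Delta\eta(u)\,du .
\end{equation}
Since $b>1/(2m)$, there are $x_1<x_2$ with $1/(2m)<g(x_1)<g(x_2)$. Put $c_1:=g(x_1)$ and $c_2:=c_1+h(0)$, so that $g(x)\ge c_1-c_2\ind{x\le x_1}$. The drift of $Y^2$ is $\lambda-2g(\xi)Y$, and
\[
g(\xi')Y'-g(\xi)Y=g(\xi')\,\Delta Y+Y\,\Delta g\ge g(\xi')\,\Delta Y .
\]
Since $(Y'_t)^2\ge Y_t^2$, we get
\begin{equation}\label{eq:square}
2c_1\,\EE\int_0^t\Delta Y_s\,ds\le2Y'_0\,\Delta Y_0+\EE[\Delta H_t]+2c_2\,\EE\int_0^t\ind{\xi'_s\le x_1}\Delta Y_s\,ds .
\end{equation}
Choose $L$ so large that $\eps:=\int_L^\infty\bar\phi$ satisfies $2c_1(m-\eps)>1+2c_2\eps$.

On the left of \eqref{eq:square}, we use $\int_0^t\Delta Y_s\,ds\ge(m-\eps)\Delta H_{(t-L)_+}$. Any interval of length $u_0$ ending at $s$ contains at most $2\Delta Y_s$ points of $\Delta H$, and $\EE[\Delta Y_s]\le\Delta Y_0$. Hence
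\[
\EE\int_0^t\Delta Y_s\,ds\ge(m-\eps)\,\EE[\Delta H_t]-C\,\Delta Y_0 .
\]
On the right, we split $\Delta Y_s=\int_0^L\Delta\eta_s(u)\,du+\int_L^\infty\Delta\eta_s(u)\,du$. By Fubini's theorem,
\[
\int_0^t\int_L^\infty\Delta\eta_s(u)\,du\,ds\le\int_0^\infty u\,\Delta\eta(u)\,du+\eps\,\Delta H_t .
\]
For fixed $s$, the condition $\xi'_s\le x_1$ implies $\eta'_s\le x_1$ a.s., because $\eta'_s$ is non-increasing. Lemma \ref{lem:kill}, the Markov property at time $s$ and \eqref{eq:kill} therefore give
\[
\EE\int_0^\infty\ind{\xi'_s\le x_1}\int_0^L\Delta\eta_s(u)\,du\,ds\le C\int_0^\infty\EE\int_s^{s+L+1}\Delta g_r\,dr\,ds\le C\,\Delta Y_0 .
\]
Insert the last three bounds in \eqref{eq:square}. By the choice of $L$, the finite quantity $\EE[\Delta H_t]$ can be moved to the left. Letting $t\to\infty$ proves \eqref{eq:lip0}.

\medskip\noindent
\textbf{Step 2.} For integers $j\ge0$, let $\eta^{j}:=\eta'\mathds 1_{[0,j)}+\eta\mathds 1_{[j,\infty)}$. This function belongs to $\Ecal$. The solutions started from $\eta^j$ and $\eta^{j+1}$ have the same points up to time $j$. At that time their states differ by a function supported in $[0,1)$, of mass $d_j:=\int_j^{j+1}\Delta\eta$. The larger state has expected mass at most
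\[
\EE^{\eta'}[Y_j]\le|\eta'|+\EE^0[Y_j]\le|\eta'|+C,
\]
by Lemma \ref{lem:comp} and Proposition \ref{prop:mom}. By \eqref{eq:lip0} applied at time $j$, the two solutions differ by at most $Cd_j(1+|\eta'|)$ points in expectation. On $[0,j]$ the solutions started from $\eta^j$ and $\eta'$ have the same points, so summing over $j$ concludes the proof.
\end{proof}

For $\gamma>1$, we can now define
\[
U(\eta):=\lim_{s\to\infty}\uparrow\big(\EE^\eta[H_s]-\EE^0[H_s]\big),\qquad \kappa(\eta):=1+U(\eta+\phi)-U(\eta).
\]
Proposition \ref{prop:lip} gives
\begin{equation}\label{eq:U}
0\le U(\eta)\le C|\eta|(1+|\eta|),\qquad1\le\kappa(\eta)\le C(1+|\eta|).
\end{equation}
Comparing two curves with their maximum shows that $U$ is locally Lipschitz for the $L^1$ norm. By Proposition \ref{prop:mom}, the increasing limit $\nu:=\lim_t\EE^0[\lambda_t]$ is finite. Section \ref{sec:gauss} identifies it with $\EE[\lambda_0^\infty]$. We obtain a martingale-coboundary decomposition in the manner of Gordin \cite{Gor}.

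\begin{proposition}\label{prop:mart}
Let $\gamma>1$ and $\eta\in\Ecal$. Under $\PP^\eta$,
\[
\Mcal_t:=H_t-\nu t+U(\eta_t)-U(\eta)=\int_{(0,t]}\kappa(\eta_{s-})\,dM_s ,
\]
and this process is a martingale.
\end{proposition}

\begin{proof}
Let $U_s(\eta):=\EE^\eta[H_s]-\EE^0[H_s]$. The Markov property gives
\[
\EE^\eta\big[H_t+U_s(\eta_t)\big]=U_{t+s}(\eta)+\EE^0[H_{t+s}-H_s].
\]
Letting $s\to\infty$, monotone convergence yields $\EE^\eta[\Mcal_t]=0$. By the Markov property again, $\Mcal$ is a martingale. It is c\`adl\`ag and adapted to the filtration of $H$. By the representation theorem for point processes \cite[Chapter III]{Bre}, it is the integral against $M$ of a predictable process. Its jump at a point $s$ of $H$ is $\kappa(\eta_{s-})$. This identifies the integrand $dH\,d\PP$-a.e., hence $\lambda_s\,ds\,d\PP$-a.e.
\end{proof}

\subsection{Diffusion approximation}

Given a sequence $z\to\infty$, we call curves $\eta^z\in\Ecal$ \emph{admissible with limit $y_0$} if $|\eta^z|/z\to y_0$ and $\bar\eta^z\le Kz\,\omega$ for some constant $K$.

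\begin{proposition}\label{prop:diff}
Let $b<\infty$.
\begin{enumerate}
\item For $p\ge1$, $R>0$, $z\ge1$ and $\eta\in\Ecal$, we have $\EE^\eta[(Y^*_{Rz})^p]\le C_R(|\eta|+z)^p$.
\item Let $\eta^z$ be admissible with limit $y_0$. Under $\PP^{\eta^z}$, we have $z^{-1}\int_0^R|Z_{zt}|\,dt\to0$ in $L^1$ for every $R$. Moreover, in law and locally uniformly,
\[
\left(\frac{Y_{zt}}z,\frac{M_{zt}}z,\frac{H_{zt}}{z^2}\right)_{t\ge0}\longrightarrow\big(y_t,\ y_t-y_0+b\,(t\wedge\zeta),\ \area_t\big)_{t\ge0}.
\]
\item If moreover $\gamma>1$, then $U(\eta^z)/z^2\to y_0^2/(\gamma-1)$.
\end{enumerate}
\end{proposition}

These limits hold along every admissible sequence. They are therefore uniform over the curves with $\bar\eta\le Kz\,\omega$, for $K$ fixed and $y_0=|\eta|/z$. This allows us to apply them at stopping times.

\begin{proof}
1. We may take $p\ge2$. By \eqref{eq:Y}, $Y_t\le Y_0+M_t+h(0)t$. Since $[M]=H$, the Burkholder--Davis--Gundy inequality and \eqref{eq:count} give
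\[
\|Y^*_{Rz}\|_p\le|\eta|+C_Rz+C_R\big(z\,\|Y^*_{Rz}\|_p\big)^{1/2},
\]
and the claim follows.

\smallskip\noindent
2. We have $|\eta^z|=O(z)$ and $\int_0^{Rz}\bar\eta^z=o(z^2)$. Lemma \ref{lem:dev} with $p=1$ and an arbitrary $\eps$, together with part 1, gives $\EE\int_0^{Rz}|Z_t|\,dt=o(z^2)$. This is the first assertion.

Write $y^z_t:=Y_{zt}/z=y_0^z+\mathsf m^z_t-A^z_t$, where $\mathsf m^z_t:=M_{zt}/z$ and $A^z_t:=\int_0^tg(\xi_{zs})\,ds$. The functions $A^z$ are uniformly Lipschitz. The martingale $\mathsf m^z$ has jumps $1/z$. Both $\langle\mathsf m^z\rangle_t$ and $H_{zt}/z^2$ equal $m^{-1}\int_0^ty^z_s\,ds$ up to an error tending to $0$ in $L^1$, uniformly on $[0,R]$. Hence $(y^z,\mathsf m^z,A^z)$ is tight with continuous limit points \cite[Theorem VI.4.13]{JS}.

Let $(y,\mathsf m,A)$ be a limit point. By the moment bounds, $\mathsf m$ is a martingale with bracket $m^{-1}\int y_s\,ds$. Moreover $dA_t=a_t\,dt$ with $-h(0)\le a_t\le b$. The first assertion shows that $\xi_{zs}/z-y^z_s/m\to0$ in measure. Thus $\int_0^R(b-g(\xi_{zs}))\ind{y^z_s>\delta}\,ds\to0$ in probability for every $\delta>0$, and so $a_t=b$ a.e.\ on $\{y_t>0\}$.

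It remains to identify the drift on the zero set. Let $L^x$ be the local times of $y$, taken right-continuous in $x$. The occupation formula gives $\int_0^\infty L^x_t\,dx/x\le t/m$, so $L^0=0$. Tanaka's formula then gives $\int_0^t\ind{y_s=0}\,dy_s=0$. The martingale part of this integral has zero bracket, so $a_t=0$ a.e.\ on $\{y_t=0\}$. If $b<0$, then $a_t\le b$ forces the zero set to be null. If $b\ge0$, then $y$ is a non-negative supermartingale and stays at $0$ after hitting it. In both cases $y$ solves \eqref{eq:diff}, and uniqueness in law concludes.

\smallskip\noindent
3. Proposition \ref{prop:mart} gives $U(\eta^z)=\EE^{\eta^z}[H_{Rz}+U(\eta_{Rz})]-\nu Rz$. By parts 1 and 2 and by \eqref{eq:count} and \eqref{eq:U}, every limit point of $U(\eta^z)/z^2$ lies between $\EE[\area_R]$ and $\EE[\area_R]+C\EE[y_R^2]$. Now let $R\to\infty$. We have $\EE[\area_R]\to y_0^2/(\gamma-1)$. Also $\EE[y_R^2]\to0$, since $y^*_\infty$ is square integrable by \eqref{eq:bessel}.
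\end{proof}

\subsection{Hitting times}

Set $\tau_z:=\inf\{t:Y_t\ge z\}$ and $\mht(z):=\EE^0[\tau_z]$. By comparison, $\tau_z$ is stochastically largest when the history is empty. Hence $\PP^0(\tau_z>t+s)\le\PP^0(\tau_z>t)\,\PP^0(\tau_z>s)$. Since $h(0)>0$, we have $\PP^0(\tau_z\le1)>0$, so $\mht(z)<\infty$. Integrating in $t$ and $s$ yields, for all $\eta$,
\begin{equation}\label{eq:tau1}
\EE^\eta[\tau_z]\le\mht(z),\qquad\EE^\eta[\tau_z^2]\le2\,\mht(z)^2 .
\end{equation}
Conversely, let $0<\delta<1/2$ and $|\eta|\le\delta^2z$, and couple $\eta$ with the empty history. The non-negative supermartingale $\Delta Y$ stays below $\delta z$ with probability at least $1-\delta$. On this event, the hitting time of $z$ from $\eta$ is at least the hitting time of $(1-\delta)z$ from $0$. By Cauchy--Schwarz and \eqref{eq:tau1},
\begin{equation}\label{eq:tau2}
\EE^\eta[\tau_z]\ge\big(1-\sqrt{2\delta}\big)\,\mht\big((1-\delta)z\big).
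\end{equation}

\begin{proposition}\label{prop:hit}
If $0<\gamma<\infty$, then $\mht$ is regularly varying with index $1+\gamma$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:diff} with $\eta^z=0$ has limit $y\equiv0$, so $\mht(z)/z\to\infty$. With empty history we have $z\le Y_{\tau_z}=Y^*_{\tau_z}\le z+1$. By \eqref{eq:count}, the states $\eta_{\tau_z}$ are admissible with limit $1$. Let $y_0=1$, $K>1$ and $R>0$.

Put $q_z:=\PP(\tau_{Kz}\le\tau_z+Rz)$. Then $\liminf q_z\ge\PP(y^*_R>K)$. The Markov property at $\tau_z+Rz$ and \eqref{eq:tau1} give
\[
\mht(Kz)\le\mht(z)+Rz+(1-q_z)\,\mht(Kz).
\]
Letting $z\to\infty$ and then $R\to\infty$, we deduce from \eqref{eq:bessel} that
\begin{equation}\label{eq:upper}
\limsup_{z\to\infty}\frac{\mht(Kz)}{\mht(z)}\le K^{1+\gamma}.
\end{equation}
Next put $q'_z:=\PP(\tau_{Kz}>\tau_z+Rz,\ Y_{\tau_z+Rz}\le\delta^2Kz)$. Then $\liminf q'_z\ge\PP(y^*_\infty<K,\ \zeta\le R)$. By \eqref{eq:tau2},
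\[
\mht(Kz)\ge\mht(z)+q'_z\big(1-\sqrt{2\delta}\big)\,\mht\big((1-\delta)Kz\big).
\]
Divide by $\mht(Kz)$, and note that $\liminf\mht((1-\delta)Kz)/\mht(Kz)\ge(1-\delta)^{1+\gamma}$ by \eqref{eq:upper}. Letting $z\to\infty$, then $R\to\infty$ and $\delta\to0$, we get $\limsup\mht(z)/\mht(Kz)\le1-\PP(y^*_\infty<K)=K^{-1-\gamma}$.
\end{proof}

We define $x_T$ as an asymptotic inverse of $\mht$, so that $\mht(x_T)\sim T$. It is regularly varying with index $1/(1+\gamma)$ by \cite[Theorem 1.5.12]{BGT}.

\section{Application to stationarity and to normal approximation}\label{sec:gauss}

\subsection{Stationary versions}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
1. By comparison, a stationary version dominates $H$ on $\RR_+$. Thus $\PP(\xi_0^\infty\le K)\le\int_0^1\PP(\xi_{zt}\le K)\,dt$ for all $K$ and $z$. If $\gamma<0$, the right-hand side tends to $0$ as $z\to\infty$, by Proposition \ref{prop:diff} and because $y_t>0$ for a.e.\ $t$. Hence $\xi^\infty_0=\infty$ a.s., a contradiction.

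\smallskip\noindent
2. Start the process with empty history at time $s$, and let $s\downarrow-\infty$. The point sets and the processes $\xi$ increase, to limits $H^\infty$ and $\xi^\infty\in[0,\infty]$. These limits are shift-covariant functions of $N$.

By \eqref{eq:Y}, $\int_0^t\EE[g(\xi_s)]\,ds=-\EE[Y_t]\le0$ for every $t$. As the integrand increases to $\EE[g(\xi_0^\infty)]$, this limit is non-positive. Since $g(\infty)=b>0$, we obtain $\PP(\xi_0^\infty<\infty)>0$.

On $\{\xi_0^\infty<\infty\}$, all the approximating states at time $0$ are bounded by the constant function $\xi_0^\infty$. Comparing with the solution of \eqref{eq:sde} for this constant curve, we see that $\xi^\infty$ is locally bounded on $\RR_+$. So $\{\xi_0^\infty<\infty\}\subset\{\xi_t^\infty<\infty\}$ a.s.\ for $t>0$, and these two events have the same probability. By ergodicity of $N$, this probability is $1$. Almost surely no point of $N$ lies on the graph of the predictable process $h(\xi^\infty)$. Monotone convergence then shows that $H^\infty$ is a stationary version. It is minimal by comparison.

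We have $\EE[(\lambda_0^\infty)^p]=\sup_t\EE[\lambda_t^p]$, which is finite for $p<\gamma$ by Proposition \ref{prop:mom}. Now let $p>\gamma$. Proposition \ref{prop:diff} and Jensen's inequality give, for large $z$,
\[
\EE\left[\int_{\tau_z}^{\tau_z+z}\lambda_t^p\,dt\ \Big|\ \Fcal_{\tau_z}\right]\ge c\,z^{p+1}.
\]
Since $\PP(\tau_z\le2\mht(z))\ge1/2$, we obtain $(2\mht(z)+z)\,\EE[(\lambda_0^\infty)^p]\ge cz^{p+1}/2$. By Proposition \ref{prop:hit}, the moment is infinite.

\smallskip\noindent
3. For a stationary version with finite mean intensity, the state $\eta_0^\infty$ at time $0$ has expected mass $m\,\EE[\lambda_0^\infty]<\infty$. It therefore belongs to $\Ecal$. By Proposition \ref{prop:lip}, applied conditionally on the past, this version has only finitely many points on $\RR_+$ that are not points of $H$. Its law is thus the limit of the laws of the shifts of $H$, which proves uniqueness.
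\end{proof}

\subsection{Central limit theorems and convergence rate}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
1. By the ergodic theorem, and since $\EE[\lambda_t^\infty-\lambda_t]\to0$, we have $\langle M\rangle_T/T\to\nu$ in $L^1$. The jumps of $M$ equal $1$, so the martingale CLT \cite[Chapter VIII]{JS} applies.

\smallskip\noindent
2. Apply Proposition \ref{prop:mart} to the stationary version, conditionally on $\Fcal_0$. This gives
\[
H^\infty((0,t])-\nu t=\Mcal^\infty_t+U(\eta_0^\infty)-U(\eta^\infty_t),
\]
where $\Mcal^\infty$ is a martingale with stationary ergodic increments. Its variance per unit time is
\begin{equation}\label{eq:sigma}
\sigma^2:=\EE\big[\lambda_0^\infty\,\kappa(\eta_0^\infty)^2\big]\ge\nu .
\end{equation}
This is finite by \eqref{eq:U}, H\"older's inequality and Proposition \ref{prop:mom} with $p=3$. The ergodic theorem gives both the convergence of the bracket and the Lindeberg condition. Hence $\Mcal^\infty_{tT}/\sqrt T$ converges to $\sigma B_t$ in the Skorokhod topology.

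Take $3<p<\gamma$ in Proposition \ref{prop:mom}. Then $Y^*_T/T^{1/4}\to0$ in probability. The same holds for $Y^\infty$, because the non-negative supermartingale $Y^\infty-Y$ is a.s.\ bounded. By \eqref{eq:U}, $\sup_{t\le T}U(\eta_t^\infty)/\sqrt T\to0$ in probability. Finally $H$ and $H^\infty$ differ by finitely many points.

\smallskip\noindent
3. We follow the Malliavin--Stein computation of \cite{HHKR,KPR,CMR}. Let $F:=M_T/\sqrt T$. By Stein's lemma, it suffices to bound $|\EE[\nu v'(F)-Fv(F)]|$ uniformly over functions $v$ with $\|v'\|_\infty+\|v''\|_\infty\le C$.

Adding to $N$ a point $(t,\theta)$ with $\theta\le\lambda_t$ changes $M_T$ by $1+\hat M^t$. Here $\hat M^t$ is the value of $\Delta M$ after a time $T-t$, in the coupling of Lemma \ref{lem:comp} started from $\eta_t$ and $\eta_t+\phi$. Integration by parts on the Poisson space gives
\[
\EE[Fv(F)]=\frac1{\sqrt T}\int_0^T\EE\left[\lambda_t\left(v\Big(F+\frac{1+\hat M^t}{\sqrt T}\Big)-v(F)\right)\right]dt .
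\]
Given $\Fcal_t$, the variable $v'(F)$ is a functional of the unperturbed process. It is therefore a constant plus an integral against $M$. As $M$ and $\Delta M$ have no common jumps, $\EE[v'(F)\hat M^t\mid\Fcal_t]=0$. Moreover $\EE[(1+\hat M^t)^2\mid\Fcal_t]\le\kappa(\eta_t)$. Taylor's formula yields
\[
d_W(F,G)\le C\,\EE\left|\nu-\frac1T\int_0^T\lambda_t\,dt\right|+\frac C{T^{3/2}}\int_0^T\EE[\lambda_t\,\kappa(\eta_t)]\,dt .
\]
We have $\int_0^T\lambda_t\,dt-\nu T=\Mcal_T-M_T-U(\eta_T)$. By \eqref{eq:U} and Proposition \ref{prop:mom}, the expectations $\EE[\lambda_t\kappa(\eta_t)^2]$ and $\EE[U(\eta_t)]$ are bounded in $t$. Both terms are thus $O(T^{-1/2})$.
\end{proof}

\section{Application to the non-Gaussian regimes}\label{sec:stable}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Part 1 is Proposition \ref{prop:diff} with $\eta^z=0$ and $z=T$. If $\gamma>1$, then $H_t-\nu t=\Mcal_t-U(\eta_t)$, and the variables $U(\eta_t)$ are tight by Proposition \ref{prop:mom}. For parts 2 and 3, it is therefore enough to find the limit of $X_{tT}/x_T^r$ in the three cases below, which we treat together. In the last two columns, $y_0=1$ and $C$ is a large enough constant.
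\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
case & range & $X$ & $r$ & $q$ & $\chi$ & $w$\\ \hline
A & $0<\gamma<1$ & $H$ & $2$ & $\beta$ & $\area$ & $\area$\\ \hline
B & $0<\gamma<1$ & $M$ & $1$ & $1+\gamma$ & $b\zeta-1$ & $b\zeta+y^*_\infty$\\ \hline
C & $1<\gamma<3$ & $\Mcal$ & $2$ & $\beta$ & $\area-\frac1{\gamma-1}$ & $\area+C(y^*_\infty)^2$\\ \hline
\end{tabular}
\end{center}
By \eqref{eq:bessel}, $\PP(w>u)\le Cu^{-q}$. For i.i.d.\ copies $\chi_i$ of $\chi$, the process $n^{-1/q}\sum_{i\le nt}\chi_i$ converges to $\frac12S^\beta$ in cases A and C, and to $\gamma S^{1+\gamma}$ in case B.

Fix an integer $t_0$ larger than the times under consideration; constants may now depend on $t_0$. For an integer $n$, put $\bar n:=t_0n$ and choose $R=R_n$ with $\PP(\zeta>R)\le n^{-2}$. Set $z:=x_T\,n^{-1/(1+\gamma)}$. Then $\mht(z)\sim T/n$ as $T\to\infty$, and $x_T^r=z^rn^{1/q}$. Define $\rho_0:=0$ and
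\[
\sigma_i:=\inf\{t\ge\rho_{i-1}:Y_t\ge z\},\qquad\rho_i:=\sigma_i+Rz .
\]
We call the intervals $(\sigma_i,\rho_i]$ \emph{excursions} and the intervals $(\rho_{i-1},\sigma_i]$ \emph{gaps}. We let $T\to\infty$ first and $n\to\infty$ afterwards. A random variable is called \emph{negligible} if it tends to $0$ in probability in this iterated limit.

\medskip\noindent
\textbf{Step 1: the excursions.} On the gaps we have $Y\le z+1$, and $Y_{\sigma_i}$ is within $1$ of $z\vee Y_{\rho_{i-1}}$. By part 1 of Proposition \ref{prop:diff} and induction on $i$,
\begin{equation}\label{eq:exc}
\EE\big[(Y^*_{\rho_{\bar n}})^p\big]\le C_n\,z^p\qquad\text{for }p\in\{1,3\}.
\end{equation}
By \eqref{eq:count}, the states at the times $\sigma_i$ and $\rho_i$, $i\le\bar n$, then satisfy $\bar\eta\le Kz\,\omega$ outside an event of probability at most $C_n/K$. We may thus apply Proposition \ref{prop:diff} successively at $\sigma_1,\dots,\sigma_{\bar n}$. As $T\to\infty$, the rescaled excursions of $Y$ converge jointly to solutions $y^1,\dots,y^{\bar n}$ of \eqref{eq:diff} on $[0,R]$, with $y_0^1=1$ and $y^{i+1}_0=1\vee y^i_R$. The rescaled increments of $H$ and $M$ converge along with them.

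Outside an event of probability at most $t_0/n$, the $y^i$ coincide with i.i.d.\ solutions started from $1$, all absorbed before time $R$. Let $(\chi_i,w_i)$ be the corresponding i.i.d.\ copies of $(\chi,w)$. Off this exceptional event, the limit of $z^{-r}(X_{\rho_i}-X_{\sigma_i})$ is $\chi_i$. In addition, $z^{-r}\sup_{[\sigma_i,\rho_i]}|X-X_{\sigma_i}|$ is bounded by a variable whose limit is at most $w_i$. In case C, these two statements follow from
\[
\Mcal_t-\Mcal_{\sigma_i}=H_t-H_{\sigma_i}-\nu(t-\sigma_i)+U(\eta_t)-U(\eta_{\sigma_i}),
\]
using part 3 of Proposition \ref{prop:diff} for the first and \eqref{eq:U} for the second.

\medskip\noindent
\textbf{Step 2: the clock.} Let $d_i:=(\sigma_i-\rho_{i-1})/\mht(z)$ and $e_i:=\EE[d_i\mid\Fcal_{\rho_{i-1}}]$. By \eqref{eq:tau1}, $e_i\le1$ and $\EE[d_i^2]\le2$. We have $e_1=1$. For $i\ge2$, inequality \eqref{eq:tau2} with an arbitrarily small $\delta$ and Proposition \ref{prop:hit} give
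\[
\liminf_{T\to\infty}\EE[e_i]\ge\PP(y_R^{i-1}=0)\ge1-t_0/n .
\]
Apply Doob's inequality to the martingale $\sum_i(d_i-e_i)$, and use $Rz=o(\mht(z))$. We obtain
\[
\limsup_{T\to\infty}\EE\left[\max_{j\le\bar n}\left|\frac{\sigma_j}T-\frac jn\right|\right]\le\frac C{\sqrt n}.
\]
For fixed $t\in(0,t_0)$, the index $j(t):=\#\{i:\sigma_i\le tT\}$ therefore satisfies $|j(t)-nt|\le n^{3/4}$ with probability tending to $1$ in the iterated limit.

\medskip\noindent
\textbf{Step 3: the gaps.} Let $O$ be the union of the first $\bar n$ gaps. Take $p=1$ in cases A and B, and $p=3$ in case C. In all cases $p>\gamma$. We claim that
\begin{equation}\label{eq:gaps}
\limsup_{T\to\infty}z^{-p-1}\,\EE\int_O\lambda_s(1+Y_s)^{p-1}\,ds\le Cn,
\end{equation}
with $C$ independent of $n$. Put
\[
I:=\EE\int_OY_s^p\,ds,\qquad J:=\EE\int_0^{\sigma_{\bar n}}(1+|Z_s|^p)\,ds .
\]
By \eqref{eq:tau1} and Proposition \ref{prop:hit}, $\EE[\sigma_{\bar n}]\le\bar n(\mht(z)+Rz)=o(z^{p+1})$. In particular $I$ is finite. By \eqref{eq:exc}, the excursions contribute at most $C_nz^{p+1}$ to $\EE\int_0^{\sigma_{\bar n}}Y_s^p\,ds$. Lemma \ref{lem:dev} then gives, for every $\eps>0$,
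\[
J\le\eps\big(I+C_nz^{p+1}\big)+C_\eps\,\EE[\sigma_{\bar n}].
\]
On each gap, $Y^{p+1}$ increases by at most $(z+1)^{p+1}$. Optional stopping, first at bounded times and then in the limit, gives $\EE\int_O\Acal^p_s\,ds\le\bar n(z+1)^{p+1}$. Since $p>\gamma$, inequality \eqref{eq:drift} yields
\[
I\le C\bar n(z+1)^{p+1}+CJ .
\]
Combine the last two displays, let $T\to\infty$ and then $\eps\to0$. We get $\limsup I/z^{p+1}\le Cn$ and $J=o(z^{p+1})$. As $\lambda(1+Y)^{p-1}\le C(Y^p+1+|Z|^p)$, this proves \eqref{eq:gaps}.

Let $X^O_t:=\int_{O\cap(0,t]}dX_s$. In case A, \eqref{eq:gaps} bounds the limit superior of $\EE[X^O_\infty]/x_T^r$ by $Cn^{1-1/q}$, and $q<1$. In cases B and C, Doob's inequality, \eqref{eq:U} and \eqref{eq:gaps} bound the limit superior of the $L^2$ norm of $\sup_t|X^O_t|/x_T^r$ by $Cn^{1/2-1/q}$, and $q<2$. In all cases $\sup_t|X_t^O|/x_T^r$ is negligible.

\medskip\noindent
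\textbf{Step 4: conclusion.} On $\{j(t)<\bar n\}$, the difference
\[
X_{tT}-X^O_{tT}-\sum_{i<j(t)}(X_{\rho_i}-X_{\sigma_i})
\]
is bounded by the oscillation of $X$ on the excursion with index $j(t)$. Consider the window of indices $|i-nt|\le n^{3/4}$. On this window, the maximum of the $w_i$ and the maximal partial sum of the $\chi_i$ are both of order $n^{3/(4q)}=o(n^{1/q})$ in probability. Steps 1 to 3 thus show that
\[
\frac{X_{tT}}{x_T^r}-\frac1{n^{1/q}}\sum_{i\le nt}\frac{X_{\rho_i}-X_{\sigma_i}}{z^r}
\]
is negligible. By Step 1, as $T\to\infty$ the second term converges in law, jointly for finitely many $t$. Its limit equals $n^{-1/q}\sum_{i\le nt}\chi_i$ outside an event of probability at most $t_0/n$. Letting $n\to\infty$ and applying \cite[Theorem 3.2]{Bil} completes the proof.
\end{proof}

\section{Technical Lemmata}\label{sec:tech}

The first lemma compares $m\xi$ with $Y$. Only the first moment of $\phi$ is available, so we invert the renewal operator approximately rather than exactly.

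\begin{lemma}\label{lem:dev}
Let $b<\infty$, $p\ge1$ and $\eps>0$. There is $C_\eps$ such that, for every $\eta\in\Ecal$ and every stopping time $\varsigma$, the process $Z=m\xi-Y$ satisfies
\[
\EE^\eta\int_0^\varsigma|Z_t|^p\,dt\le\eps\,\EE^\eta\int_0^\varsigma Y_t^p\,dt+C_\eps\left(\EE^\eta[\varsigma]+\|\eta\|_p^p+\EE^\eta\int_0^\varsigma\bar\eta(t)^p\,dt\right).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\varsigma$ is bounded, so that all the terms are finite. The function $k:=m\phi-\bar\phi$ is bounded and integrable, with $\int k=0$. For $n\ge1$ set
\[
f:=\sum_{j=0}^{n-1}k*\phi^{*j},\qquad r:=k*\phi^{*n},\qquad\text{so that}\qquad k=f-f*\phi+r .
\]
Both $f$ and $r$ are bounded and integrable.

We first check that $\|r\|_1\to0$ as $n\to\infty$. Extend all functions by $0$ on the negative half-line. Since $\int k=0$,
\[
\|r\|_1\le\int_0^\infty|k(s)|\,\big\|\phi^{*n}(\cdot-s)-\phi^{*n}\big\|_1\,ds .
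\]
The density $\phi$ dominates a positive multiple of a uniform density $\upsilon$. Hence $\phi^{*n}$ is a mixture of translates of $\upsilon^{*j}$, where $j$ is binomial and tends to infinity in probability. For $j\ge1$ the density $\upsilon^{*j}$ is unimodal, so $\|\upsilon^{*j}(\cdot-s)-\upsilon^{*j}\|_1\le2s\|\upsilon^{*j}\|_\infty$, which tends to $0$ as $j\to\infty$. Dominated convergence gives the claim.

For a.e.\ $t$ we have $Z=m\eta-\bar\eta+k*dH$ and $\phi*dH=\xi-\eta$. Using $dH=dM+\lambda\,dt$ and $\lambda-\xi=-g(\xi)$, we find
\begin{equation}\label{eq:Z}
Z=m\eta-\bar\eta+f*\big(\eta-g(\xi)\big)+r*\lambda+(f+r)*dM .
\end{equation}
On $[0,\varsigma]$ we may replace $g(\xi)$, $\lambda$ and $dM$ by their products with $\mathds 1_{[0,\varsigma]}$. Denote by $W$ the last term of \eqref{eq:Z} after this replacement, and put $\varphi:=f+r$ and $\lambda^\varsigma:=\lambda\mathds 1_{[0,\varsigma]}$. For fixed $t$, Kunita's inequality with exponent $2p\ge2$ gives
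\[
\EE|W_t|^{2p}\le C\,\EE\Big[\big(\varphi^2*\lambda^\varsigma\big)(t)^p+\big(|\varphi|^{2p}*\lambda^\varsigma\big)(t)\Big].
\]
By Young's convolution inequality, $\EE\int_0^\infty|W_t|^{2p}\,dt\le C_n\,\EE\int_0^\varsigma(\lambda_t^p+1)\,dt$. We now use $|W|^p\le\delta|W|^{2p}+\delta^{-1}$ on $[0,\varsigma]$. The other terms of \eqref{eq:Z} are bounded by Young's inequality and the boundedness of $g$. Altogether
\[
\EE\int_0^\varsigma|Z_t|^p\,dt\le\big(C\|r\|_1^p+C_n\delta\big)\,\EE\int_0^\varsigma\lambda_t^p\,dt+C_{n,\delta}\left(\EE[\varsigma]+\|\eta\|_p^p+\EE\int_0^\varsigma\bar\eta(t)^p\,dt\right).
\]
Finally $\lambda\le h(0)+(Y+|Z|)/m$. Choose $n$ large and then $\delta$ small, and absorb the resulting multiple of $\EE\int_0^\varsigma|Z_t|^p\,dt$ in the left-hand side.
\end{proof}

The second lemma shows that a perturbation loses a fixed fraction of its short-range mass whenever the process is low. We use the notation of Lemma \ref{lem:comp}.

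\begin{lemma}\label{lem:kill}
Let $L>0$, and let $0<x_1<x_2$ satisfy $g(x_1)<g(x_2)$. There is $c>0$, depending also on $L$, $x_1$ and $x_2$, such that for all $\eta\le\eta'\le x_1$ in $\Ecal$,
\[
\EE\int_0^{L+1}\Delta g_t\,dt\ge c\int_0^L\Delta\eta(u)\,du .
\]
\end{lemma}

\begin{proof}
Choose $a\in(0,1/2]$ with $\phi(2a)>0$, and an integer $n$ with $n\phi(2a)\ge x_2$. Let $E_1$ be the event that $N$ has no point with $0<t\le L+1$ and $\theta\le h(\eta(t))$. Then $\PP(E_1)\ge e^{-(L+1)h(x_1)}$. On $E_1$ we have $\xi_t=\eta(t)\le x_1$ for $t\le L+1$.

Let $\hat H$ be the linear Hawkes process made of the points of $N$ such that
\[
h(\eta(t))<\theta\le h(\eta(t))+\hat\xi_t,\qquad\hat\xi_t:=\Delta\eta(t)+\int_{(0,t)}\phi(t-s)\,d\hat H_s .
\]
It depends only on the restriction of $N$ above a deterministic curve, so it is independent of $E_1$. Let $E_2$ be the event that the first point $s$ of $\hat H$ lies in $[0,L]$ and that $\hat H$ has at least $n$ further points in $(s,s+a]$. On this interval $\hat\xi\ge\phi(a)$. Since $\int_0^L\Delta\eta\le Lx_1$,
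\[
\PP(E_2)\ge\left(1-e^{-\int_0^L\Delta\eta}\right)\PP\big(\mathrm{Poisson}(a\phi(a))\ge n\big)\ge c\int_0^L\Delta\eta .
\]

Let $Q$ be the number of points of $N$ with $0<t\le L+1$ and $\lambda'_t<\theta\le\lambda_t+\Delta\xi_t$. This predictable strip has width $\Delta\xi_t-\Delta\lambda_t=\Delta g_t$, so $\EE[Q]=\EE\int_0^{L+1}\Delta g_t\,dt$. On $E_1\cap\{Q=0\}$, induction on the jumps shows that $\Delta H=\hat H$ and $\Delta\xi=\hat\xi$ on $[0,L+1]$. If $E_2$ also holds, then $\xi'\ge n\phi(2a)\ge x_2$ and $\xi\le x_1$ on $(s+a,s+2a]$. Consequently, on $E_1\cap E_2$,
\[
Q+\int_0^{L+1}\Delta g_t\,dt\ge\min\big\{1,\ a\,(g(x_2)-g(x_1))\big\}.
\]
Taking expectations proves the lemma.
\end{proof}

\end{document}
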